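\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\BEQ}{\begin{equation}}
\newcommand{\EEQ}{\end{equation}}
\newcommand{\BEA}{\begin{eqnarray}}
\newcommand{\EEA}{\end{eqnarray}}
\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wht}[1]{\widehat{#1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\eqnobysec

\begin{document}

\title{Kinetics of long-range O($n$) models beyond the spherical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of O($n$) ferromagnets with couplings $J(r)\sim r^{-d-\sigma}$, $0<\sigma<2$, is studied for any $n$, any polynomial potential and any temperature. For the order-parameter and for composite fields, we prove that the two-time responses and correlators at wave-vector $k$ follow in closed form from their values at $k=0$, up to an optimal error which is of order $k^2$ when $d+2\sigma>2$. Their tails in direct space are found exactly. The solution of the long-range spherical model is a special case. If ageing involves a single length-scale, it follows that the response predicted by local scale-invariance is possible in the long-range regime only for $z=\sigma$. This excludes non-classical critical dynamics and scalar phase-ordering with $\sigma<1$. The critical case is confirmed independently at second order in $\eps=2\sigma-d$.
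\end{abstract}
\pacs{05.10.Gg, 05.70.Ln, 64.60.Ht}
\maketitle

\section{Introduction}

A ferromagnet quenched from a disordered state to a temperature $T\leq T_c$ does not equilibrate in any finite time. Correlated regions of size $L(t)\sim t^{1/z}$ keep growing, and a measurement at two times $t>s$ depends on the age $s$ as well as on $t-s$ \cite{Bray94,Calabrese05,HP10}. This {\em ageing} is seen in the response and the correlator of the order-parameter $\phi$,
\BEA
R(t,s;r) &=& \left.\frac{\delta\langle\phi_r(t)\rangle}{\delta h_0(s)}\right|_{h=0}
\simeq s^{-1-a}F_R\left(y,rs^{-1/z}\right),\\
C(t,s;r) &=& \langle\phi_r(t)\phi_0(s)\rangle \simeq s^{-b}F_C\left(y,rs^{-1/z}\right),
\EEA
where $y=t/s$ and $h$ is a magnetic field. The scaling forms apply for large $s$ and $t-s$, and they presuppose that $L$ is the only large length.

Local scale-invariance (LSI) \cite{Henkel02,HP10} aims to derive such scaling functions from a symmetry. For a quasi-primary field it predicts
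\BEQ\label{gtti}
R(t,s;r)=s^{-1-a}\,y^{1+a'-\lambda_R/z}\,(y-1)^{-1-a'}\,{\cal F}\left(r(t-s)^{-1/z}\right).
\EEQ
In the formulation for arbitrary $z$ given by Baumann, Dutta and Henkel \cite{BDH07}, the Fourier transform of $\cal F$ is
\BEQ\label{lsi}
\wht{\cal F}(p)\propto |p|^{\beta}\exp\left(-\fc\,|p|^{z}\right),
\EEQ
with constants $\beta$ and $\fc>0$. More recently, Henkel \cite{Henkel25} obtained (\ref{gtti}) from a generalised time-translation-invariance, which leaves $\cal F$ undetermined.

Long-range couplings $J(r)\sim r^{-d-\sigma}$ allow $z$ to be tuned. Extending the work of Cannas, Stariolo and Tamarit \cite{Cannas01}, the authors of \cite{BDH07} calculated the two-time functions of the spin, the squared spin and the energy density in the long-range spherical model, where $z=\sigma$. The spin obeys (\ref{gtti},\ref{lsi}), but the two composite fields do not. They left open why the composite fields differ, and whether LSI with $z\neq2$ survives when the Langevin equation is non-linear.

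The later exact results known to us, on correlated initial states \cite{Dutta08} and on the long-range voter model \cite{Rippa26}, also rest on closed linear equations. For finite $n$, the critical exponents have been calculated to second order in $\eps=2\sigma-d$ \cite{Chen00} and by the functional renormalisation group \cite{Pagni26}. Phase-ordering has been studied by scaling arguments and simulations \cite{BR94,CMJ19}. In short-range systems, corrections to the $y$-dependence of (\ref{gtti}) are known from two-loop calculations and simulations \cite{Calabrese05,PG05}, and the earlier formulation \cite{Henkel02} disagrees with the $\eps$-expansion at Lifshitz points \cite{RDS11}.

Two results on non-linear models are close to ours. First, the term $|k|^\sigma$ of the inverse propagator is not renormalised in the loop expansion \cite{FMN72,Sak73}. Second, the equilibrium correlator above $T_c$ decays as $J(r)$ times the squared susceptibility. This was proved by Newman and Spohn for the Ising model and by Aoun for Potts models, see \cite{Aoun21}. We shall prove non-perturbative versions of both statements far from equilibrium, and use them to address the following questions.
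\begin{enumerate}
\item How much of the spherical solution remains exact for a non-linear Langevin equation?
\item For which long-range models can the order-parameter obey (\ref{gtti},\ref{lsi})?
\item What distinguishes the composite fields from the order-parameter?
\end{enumerate}

Section~2 states the exact results, which hold at all finite times, and then takes their scaling limit under explicit scaling hypotheses. Section~3 compares them with LSI, and section~4 contains our conclusions. The proofs of the finite-time results and a two-loop calculation are in the appendix.

\section{Exact long-wavelength solution of the long-range O($n$) model}

\subsection{Long-range O($n$) model}

Each site $x\in\mathbb{Z}^d$ carries a spin $\phi_x\in\mathbb{R}^n$. The couplings are $J(0)=0$ and $J(r)\propto|r|^{-d-\sigma}$ otherwise, with $0<\sigma<2$ and $\sum_rJ(r)=1$. The spins evolve according to
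\BEQ\label{langevin}
\partial_t\phi_x=\sum_{x'}J(x-x')(\phi_{x'}-\phi_x)-\mathfrak{z}(t)\phi_x-\nabla V(\phi_x)+\eta_x(t).
\EEQ
Here $V$ is a polynomial in $|\phi|^2$ which is bounded from below, $\mathfrak{z}$ is a given continuous function, and $\eta$ is a Gaussian white noise of strength $2T\geq0$. The components of the initial spins are independent centred Gaussian variables of variance $\Delta_0$.

A quartic $V$ with $\mathfrak{z}=0$ gives the Ginzburg-Landau model. The spherical model of \cite{Cannas01,BDH07} has $V=0$ and $\Delta_0=1$, and $\mathfrak{z}$ is its Lagrange multiplier.

We write $\wht{X}(k)=\sum_re^{-\II k\cdot r}X(r)$ and introduce
\BEQ
\fl \omega(k)=\sum_rJ(r)\,(1-\cos k\cdot r),\qquad
\omega_2(k)=\sum_rJ(r)^2\,(1-\cos k\cdot r).
\EEQ
For $k\to0$ one has, with a constant $B>0$,
\BEQ
\omega(k)\simeq B|k|^\sigma,\qquad \omega_2(k)={\rm O}(|k|^\kappa),\qquad \kappa=\min(2,d+2\sigma).
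\EEQ
A logarithm appears in $\omega_2$ for $d=1$, $\sigma=1/2$. In that case $\kappa$ denotes any fixed number in $(3/2,2)$. Note that $\kappa>\sigma$ always, and that $\kappa=2$ whenever $d\geq2$ or $\sigma>1/2$.

\subsection{Responses and correlators of composite fields}

An {\em observable} $\cA_x$ is either a real polynomial in the components of $\phi_x$ or the energy density of \cite{BDH07},
\BEQ
{\cal E}_x=\sum_{x'}J(x-x')\,\phi_x\cdot(\phi_{x'}-\phi_x).
\EEQ
We consider three kinds of two-time function.
\begin{itemize}
\item $C_{\cA\cB}(t,s;r)$ is the connected correlator of $\cA_r(t)$ and $\cB_0(s)$.
\item $R_{\cA\cB}(t,s;r)$ is the response of $\langle\cA_r(t)\rangle$ to the field $h_0(s)$, when $-\sum_xh_x\cB_x$ is added to the Hamiltonian.
\item $R^{(T)}_{\cA}(t,s;r)$ is the response of $\langle\cA_r(t)\rangle$ to a change of the temperature at site $0$ and time $s$.
\end{itemize}
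As in \cite{BDH07}, the function $\mathfrak{z}$ is not perturbed. The {\em global} response and correlator are
\BEQ
\chi_{\cA\cB}(t,s)=\wht{R}_{\cA\cB}(t,s;0),\qquad S_{\cA\cB}(t,s)=\wht{C}_{\cA\cB}(t,s;0).
\EEQ
An index $\phi$ stands for a component of the order-parameter and is summed when repeated in a product. By symmetry, functions with two such indices are multiples of the unit matrix, and we then drop the indices.

Functions of two times are treated as kernels,
\BEQ
\fl (X\circ Y)(t,s)=\int_0^\infty\!\D u\,X(t,u)Y(u,s),\qquad X^{\sf T}(t,s)=X(s,t).
\EEQ
Responses vanish for $t<s$. Hence $(1+\omega\chi)^{-1}=\sum_{m\geq0}(-\omega)^m\chi^{\circ m}$ converges for every $\omega$. From the global functions alone we build
\BEA
\fl \cR_{\cA\cB}=\chi_{\cA\cB}-\omega\,\chi_{\cA\phi}\circ(1+\omega\chi)^{-1}\circ\chi_{\phi\cB},\label{defR}\\
\fl \cC_{\cA\cB}=S_{\cA\cB}-\omega\,\cR_{\cA\phi}\circ S_{\phi\cB}-\omega\,S_{\cA\phi}\circ\cR_{\cB\phi}^{\sf T}
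+\omega^2\,\cR_{\cA\phi}\circ S\circ\cR_{\cB\phi}^{\sf T},\label{defC}
\EEA
where $\omega=\omega(k)$. Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\it For any observables $\cA,\cB$ and any $t_0<\infty$, there is a constant $c$ such that for all $k$ and all $0\leq s\leq t\leq t_0$}
\BEA
\bigl|\wht{R}_{\cA\cB}(t,s;k)-\cR_{\cA\cB}(t,s)\bigr|\leq c\,\omega_2(k),\label{thR}\\
\bigl|\wht{C}_{\cA\cB}(t,s;k)-\cC_{\cA\cB}(t,s)\bigr|\leq c\,\omega_2(k),\label{thC}\\
\bigl|\wht{R}^{(T)}_{\cA}(t,s;k)-\wht{R}^{(T)}_{\cA}(t,s;0)\bigr|\leq c\,\omega_2(k).\label{thT}
\EEA

There is no restriction on $n$, $d$, $T$ or the strength of the non-linearity. For the order-parameter the theorem reads
\BEA
\wht{R}&=&(1+\omega(k)\chi)^{-1}\circ\chi+{\rm O}(|k|^\kappa),\label{opR}\\
\wht{C}&=&(1+\omega(k)\chi)^{-1}\circ S\circ(1+\omega(k)\chi^{\sf T})^{-1}+{\rm O}(|k|^\kappa).\label{opC}
\EEA
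All terms $|k|^{m\sigma}$ with $m\sigma<\kappa$ are therefore fixed, and no other singularity occurs below the order $|k|^\kappa$. In direct space we have

\medskip\noindent{\bf Theorem 2.} {\it Let $\cA$ and $\cB$ be polynomials. At fixed times,}
\BEA
\lim_{|r|\to\infty}R_{\cA\cB}(t,s;r)/J(r)&=&\left(\chi_{\cA\phi}\circ\chi_{\phi\cB}\right)(t,s),\label{tailR}\\
\lim_{|r|\to\infty}C_{\cA\cB}(t,s;r)/J(r)&=&\left(\chi_{\cA\phi}\circ S_{\phi\cB}+S_{\cA\phi}\circ\chi_{\cB\phi}^{\sf T}\right)(t,s).\label{tailC}
\EEA

Three special cases connect these formulas with known results.
\begin{itemize}
\item For $V=0$, put $g(t)=\exp(2\int_0^t\D u\,\mathfrak{z}(u))$. Then $\chi(t,s)=\sqrt{g(s)/g(t)}$ and $\chi^{\circ(m+1)}=\chi\,(t-s)^m/m!$, so that
\BEA
\cR(t,s)=\sqrt{g(s)/g(t)}\;e^{-\omega(t-s)},\nonumber\\
\cC(t,s)=\frac{e^{-\omega(t+s)}}{\sqrt{g(t)g(s)}}\left[\Delta_0+2T\int_0^s\!\D u\,g(u)\,e^{2\omega u}\right].
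\EEA
This is the solution of \cite{Cannas01,BDH07}, and the errors in (\ref{opR},\ref{opC}) vanish.
\item In the spherical model $R_{\phi^2\phi^2}=4RC$ \cite{BDH07}. For $t>s$ this is bounded from below by a positive multiple of $J(r)^2$, while $\cR_{\phi^2\phi^2}=\chi_{\phi^2\phi^2}$. The left-hand side of (\ref{thR}) is then at least a multiple of $\omega_2(k)$, so the error term of theorem~1 cannot be improved in general.
\item If one formally inserts the equilibrium relation $T\chi(\tau)=-\partial_\tau S(\tau)$ into (\ref{tailC}) at equal times, one finds the static law $C(r)\simeq J(r)S(0)^2/T$ of \cite{Aoun21}.
\end{itemize}

\subsection{Late-time behaviour}

The constant in theorem~1 depends on $t_0$. To reach the ageing regime we use dynamical scaling, which is also the starting point of LSI, and we must say precisely what it means. Define a length $\ell$ by
\BEQ\label{ell}
\ell(t,s)^\kappa=\sup_{k\neq0}\frac{|\wht{R}(t,s;k)-\cR(t,s)|}{|k|^\kappa\,|\chi(t,s)|}.
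\EEQ
By theorem~1, $\ell$ is finite wherever $\chi\neq0$. For $\kappa=2$ it plays the role of a second-moment length of the response, after the known tails have been subtracted. We assume the following for $s\to\infty$ and each fixed $y>1$.

\medskip\noindent{\bf (H1)} {\it Scaling.} For some exponent $0<\gamma\leq1$,
\BEQ
s^{1-\gamma}\chi(ys,s)\to f(y)>0,\qquad
\frac{\wht{R}(ys,s;qs^{-1/z})}{\chi(ys,s)}\to\Phi(y,q),
\EEQ
locally uniformly in $q$. Also $|\chi(t,s)|\leq c_Y(t-s)^{\gamma-1}$ for $1\leq s<t\leq Ys$ and each $Y$.

\medskip\noindent{\bf (H2)} {\it No second length-scale.} $\ell(ys,s)={\rm O}(s^{1/z})$.

\medskip
In the notation of section~1, $\gamma=d/z-a$. Under (H1), $\Phi$ is continuous in $q$ and $\Phi(y,0)=1$. Let $\chi_*(t,s)=s^{\gamma-1}f(t/s)$ for $t>s$, and $f_m(y)=\chi_*^{\circ m}(y,1)$. All the $f_m$ are positive.

\medskip\noindent{\bf Proposition 1.} {\it Under (H1) and (H2) one has $\gamma\leq\sigma/z$. If $\gamma<\sigma/z$, then $\Phi=1+{\rm O}(|q|^\kappa)$. If $\gamma=\sigma/z$, then}
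\BEQ\label{Phi}
\Phi(y,q)=\sum_{m\geq0}\left(-B|q|^\sigma\right)^m\frac{f_{m+1}(y)}{f(y)}+{\rm O}(|q|^\kappa).
\EEQ

\noindent{\bf Proof.} By dominated convergence, $s^{1-m\gamma}\chi^{\circ m}(ys,s)\to f_m(y)$. These quantities are bounded by $(c_y\Gamma(\gamma))^m(y-1)^{m\gamma-1}/\Gamma(m\gamma)$. Hence, whenever $\omega(k)s^\gamma\to X<\infty$,
\BEQ\label{limser}
\cR(ys,s)/\chi(ys,s)\to\sum_{m\geq0}(-X)^mf_{m+1}(y)/f(y).
\EEQ
Moreover $|\wht{R}-\cR|\leq|\chi|\,(|k|\ell)^\kappa$. For $k=qs^{-1/z}$ we have $X=0$ if $\gamma<\sigma/z$, and $X=B|q|^\sigma$ if $\gamma=\sigma/z$. With (H2) this gives the two expansions.

Suppose now that $\gamma>\sigma/z$ and take $k=ps^{-\gamma/\sigma}$. Then $ks^{1/z}\to0$, so that $\wht{R}/\chi\to1$ and $|k|\ell\to0$. The series (\ref{limser}) would equal $1$ for every $X=B|p|^\sigma$, which contradicts $f_2>0$.\QED

This determines the singular part of the function $\cal F$ left open in \cite{Henkel25}. Here and below, (\ref{gtti}) is read as a statement on the limit $f\Phi$ in Fourier space.

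\medskip\noindent{\bf Proposition 2.} {\it Assume (H1), (H2) and $\gamma=\sigma/z$. If the response has the form (\ref{gtti}) with some function $\cal F$, then $a=a'=(d-\sigma)/z$ and}
\BEQ\label{ML}
\frac{\wht{\cal F}(p)}{\wht{\cal F}(0)}=\Gamma(\gamma)\,E_{\gamma,\gamma}\left(-AB|p|^\sigma\right)+{\rm O}(|p|^\kappa).
\EEQ
{\it Here $E_{\gamma,\gamma}(X)=\sum_{m\geq0}X^m/\Gamma(m\gamma+\gamma)$ is the Mittag-Leffler function, and $A$ is the amplitude in $\chi_*(t,s)=A\,(t/s)^\theta(t-s)^{\gamma-1}/\Gamma(\gamma)$, with $\theta=1+a'-\lambda_R/z$.}

\medskip\noindent{\bf Proof.} Equation (\ref{gtti}) gives $f(y)=Ay^\theta(y-1)^{\gamma'-1}/\Gamma(\gamma')$ with $\gamma'=d/z-a'$. The bound in (H1) ensures $\gamma'\geq\gamma>0$. For $y\to1$, Euler's beta integral gives
\BEQ\label{beta}
\frac{f_{m+1}(y)}{f(y)}\simeq\frac{\Gamma(\gamma')}{\Gamma(m\gamma'+\gamma')}\,A^m(y-1)^{m\gamma'}.
\EEQ
By (\ref{gtti}), $\Phi$ depends only on $p=q(y-1)^{1/z}$. The coefficient of $|q|^\sigma$ in (\ref{Phi}) is therefore proportional to $(y-1)^{\sigma/z}$, and so $\gamma'=\gamma$. Now $\chi_*$ has the stated form. The factors $(t/s)^\theta$ telescope in $\chi_*^{\circ m}$, which makes (\ref{beta}) exact for all $y$. Inserting it into (\ref{Phi}) gives (\ref{ML}).\QED

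At a critical point governed by the long-range interaction, $\gamma=(2-\eta)/z$ \cite{Calabrese05} and $\eta=2-\sigma$ \cite{FMN72,Sak73}, so that $\gamma=\sigma/z$. Furthermore $f(y)\propto(y-1)^{\gamma-1}$ for $y\to1$, since the response becomes stationary. The coefficients in (\ref{ML}) then apply for $t-s\ll s$ even if (\ref{gtti}) does not hold. For instance, when $\sigma<1$ we may write $\Phi=1-X+\varrho X^2+\ldots$ with $X\propto|q|^\sigma$, and we obtain for $y\to1$ the universal ratio
\BEQ\label{ratio}
\varrho=\frac{\Gamma(2\sigma/z)^2}{\Gamma(\sigma/z)\,\Gamma(3\sigma/z)}.
\EEQ
Its value in the spherical model is $1/2$.

\section{Local scale-invariance}

We now test the prediction (\ref{gtti},\ref{lsi}). Our statements concern this formulation only, since other representations of the generators can produce other functions \cite{Hinrichsen08}.

\subsection{Response of the order-parameter}

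\noindent{\bf Theorem 3.} {\it Assume (H1) and (H2), and let $z<\kappa$ or $\gamma=\sigma/z$. If the response of the order-parameter has the form (\ref{gtti},\ref{lsi}), then}
\BEQ
z=\sigma,\qquad\beta=0,\qquad a=a'=d/\sigma-1,
\EEQ
{\it and in the scaling limit}
\BEQ\label{sphform}
\wht{R}(t,s;k)=A\,(t/s)^\theta\exp\left(-AB|k|^\sigma(t-s)\right).
\EEQ

\noindent{\bf Proof.} Since $\Phi$ is continuous and $\Phi(y,0)=1$, we must have $\beta=0$. Therefore $1-\Phi\simeq\fc(y-1)|q|^z$ for small $q$. If $\gamma<\sigma/z$, proposition~1 would require $z\geq\kappa$, contrary to the assumption. Hence $\gamma=\sigma/z$, and (\ref{Phi}) gives $1-\Phi\simeq B|q|^\sigma f_2/f$ with $f_2>0$. It follows that $z=\sigma$ and $\gamma=1$. Proposition~2 then gives $a$, $a'$ and $\fc=AB$.\QED

Up to the unit of time and the value of $\theta$, (\ref{sphform}) is the response of the spherical model. The agreement found in \cite{BDH07} is thus the only way in which LSI can be realised in this regime. We apply the theorem to the three cases distinguished there, taking the values of $z$ from the literature.

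\subsubsection{Case I: $T<T_c$.}
For a scalar order-parameter and $\sigma<1$, the growth law has $z=1+\sigma$ \cite{BR94,CMJ19}. Then $\sigma<z<\kappa$ in every dimension, and LSI is excluded whatever the value of $\gamma$. For vector models with $z=\sigma$, LSI remains possible, but only in the form (\ref{sphform}).

\subsubsection{Case IIa: $T=T_c$ and $\sigma<d<2\sigma$.}
At the long-range fixed point $\gamma=\sigma/z$, while $z>\sigma$ for finite $n$ \cite{Chen00,Pagni26}. Again LSI is excluded.

Here the $\eps$-expansion allows a check which does not use (H2). In appendix~A.6 we find, through order $\eps^2$ and in units where $B=1$,
\BEQ\label{twoloop}
\fl \bigl|\wht{R}(t,s;k)-\cR(t,s)\bigr|\leq c\,\eps^2k^2t^{2/\sigma},\qquad z=\sigma(1+\zeta),
\EEQ
where $\zeta>0$ is of order $\eps^2$. The first relation is (H2) at this order. It shows that the small-$k$ expansion of $\wht{R}$ begins with $\chi-|k|^\sigma\chi\circ\chi$, without any logarithm of $|k|$.

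On the other hand, expand (\ref{lsi}) in $\eps$. The absence of a term $\ln|k|$ forces $\beta=0$ through order $\eps^2$. There remains the term $-\sigma\zeta\,(t-s)|k|^\sigma\ln|k|$, which no choice of the other parameters can remove. Hence (\ref{gtti},\ref{lsi}) fails at order $\eps^2$ for every finite $n$.

\subsubsection{Case IIb: $T=T_c$ and $d>2\sigma$.}
The fixed point is Gaussian \cite{FMN72} and $z=\sigma$. Its response is (\ref{sphform}) with $\theta=0$, and LSI holds.

\medskip
For $n=1$ an elementary argument, which needs neither (H1) nor (H2), also rules out $z>2$ with $\beta\geq0$. The path expansion (\ref{path}) shows that $R\geq0$ for any non-negative couplings, including short-range or random ones. But the Fourier transform of a non-negative function is maximal at $p=0$, so $\beta=0$. Then $z>2$ would make the second moment of $\cal F$ vanish, which is the classical reason why no stable law has an index above~$2$.

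\subsection{Responses of composite fields}

Let $\cA$ be even under $\phi\mapsto-\phi$. Examples are all powers of $|\phi|^2$, the products $\phi^i\phi^j$ and the energy density. By symmetry $\chi_{\cA\phi}=0$, so theorem~1 gives
\BEQ\label{even}
\wht{R}_{\cA\cB}(t,s;k)=\wht{R}_{\cA\cB}(t,s;0)+{\rm O}(|k|^\kappa)
\EEQ
for every $\cB$. By (\ref{thT}), the same is true of the response to the temperature.

Suppose that one of these responses, divided by its value at $k=0$, has a scaling limit, and that the length defined from it as in (\ref{ell}) obeys (H2). The limit is then $1+{\rm O}(|q|^\kappa)$. It cannot have the form (\ref{lsi}) for any $z<\kappa$, and in particular not for $z=\sigma$. This extends the finding of \cite{BDH07} from two fields of the spherical model to all even observables of all the models (\ref{langevin}).

It also explains that finding. According to (\ref{defR}) and (\ref{tailR}), the term $|k|^\sigma$ arises when a single long bond carries a change of the magnetisation to a distant region, where it acts as a magnetic field. An even observable has no linear response to that field. For $z=2$ and $\beta=0$ the form (\ref{lsi}) is analytic, and this obstruction is absent.

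\section{Conclusion}

We have extended the long-wavelength part of the solution of the long-range spherical model to O($n$) models with a non-linear Langevin equation. Our results are as follows.
\begin{enumerate}
\item At all finite times, the responses and correlators of the order-parameter and of composite fields are given by (\ref{defR},\ref{defC}), up to the optimal error $\omega_2(k)$. For polynomial observables, their spatial tails are (\ref{tailR},\ref{tailC}).
\item The responses of even observables contain no term $|k|^\sigma$.
\item If ageing involves a single length-scale, the singular terms of the scaling function below the order $|q|^\kappa$ follow from the global response. With generalised time-translation-invariance, they are those of a Mittag-Leffler function of index $\sigma/z$.
\item Under the same hypothesis, the prediction (\ref{gtti},\ref{lsi}) of LSI requires $z=\sigma$ in the long-range regime. It fails for scalar phase-ordering with $\sigma<1$ and at non-classical critical points with finite $n$.
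\end{enumerate}

Statements (i) and (ii) are proved without further assumptions. Statements (iii) and (iv) rest on (H1) and (H2). We have verified (H2) only for the order-parameter, in the spherical model and at criticality through order $\eps^2$. A general proof would require estimates that are uniform in time. Our method also does not give $z$, the global functions $\chi$ and $S$, or the scaling functions for $|k|L\gtrsim1$. Since $\chi$ and $S$ can be measured separately, (\ref{opR},\ref{opC}) can be compared with simulations without any fitted parameter. The critical scalar chain with $1/2<\sigma<1$ would be a suitable place to test (\ref{ratio}).

\section*{Appendix. Derivation of the responses and correlators}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We combine a random-walk representation of the linearised dynamics, in the spirit of \cite{HS94,NS97}, with the calculus of stationary fields used in stochastic homogenisation \cite{CN00} and with the resampling method of Efron and Stein \cite{ES81}.

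Throughout A.1--A.5, the letters $x,y,w$ denote sites and all times lie in $[0,t_0]$. The constants $c$ and $c_p$ may depend on $t_0$, the model and the observables, but not on $k$ or on the sites. We write $\|F\|_p=\langle|F|^p\rangle^{1/p}$, and $\langle F;G\rangle$ is the covariance. The function $K(r)=(1+|r|)^{-d-\sigma}$ is summable and satisfies
\BEQ
K*K\leq cK,\qquad J\leq cK,\qquad K(r)\leq cJ(r)\ \mbox{ for } r\neq0.
\EEQ
In particular $J^{*N}\leq c^NK$.

\subsection*{A.1. The linearised dynamics}

The symmetric matrix $U_x(t)=1+\mathfrak{z}(t)+\nabla^2V(\phi_x(t))$ satisfies $U_x\geq-c$. Because of this one-sided bound, (\ref{langevin}) has a unique solution with moments bounded uniformly in $x$. It is obtained in the standard way as a limit of finite systems, see \cite{DR78}. It is a translation-covariant function of the independent, identically distributed data $\xi_x=(\phi_x(0),\eta_x)$. Since $\phi\cdot\nabla V\geq-c|\phi|^2$, It\^o's formula and H\"older's inequality give $\partial_t\langle|\phi_0|^p\rangle\leq c_p(1+\langle|\phi_0|^p\rangle)$ for $p\geq2$, so that all moments are finite.

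The matrix $P_{xy}(t,s)=\partial\phi_x(t)/\partial\phi_y(s)$ solves $\partial_tP_{xy}=\sum_wJ(x-w)P_{wy}-U_xP_{xy}$. Let $Q_x(t,s)$ solve $\partial_tQ_x=-U_xQ_x$ with $Q_x(s,s)=1$. Its norm is at most $e^{c(t-s)}$. Iteration in $J$ gives
\BEA
\fl P_{xy}(t,s)=\sum_{N\geq0}\ \sum_{x_0=y,\,x_1,\ldots,\,x_N=x}\ \int_{s<u_1<\ldots<u_N<t}\!\!\D^Nu\ \prod_{j=1}^NJ(x_j-x_{j-1})\nonumber\\
\times\,Q_{x_N}(t,u_N)\cdots Q_{x_1}(u_2,u_1)\,Q_{x_0}(u_1,s).\label{path}
\EEA
Hence, for every realisation of the noise,
\BEQ\label{Pbound}
|P_{xy}(t,s)|\leq c\,K(x-y).
\EEQ

Call a random field $v=(v_x)$ {\em stationary} if it is a translation-covariant function of $\xi$. The square-integrable stationary fields with values in $\mathbb{C}^n$ form a Hilbert space, with scalar product $(v|v')=\langle v_0^*\cdot v'_0\rangle$ and norm $\|v\|$. On this space we define
\BEA
(J_kv)_x&=&\sum_ye^{-\II k\cdot(x-y)}J(x-y)\,v_y,\\
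(P_k(t,s)v)_x&=&\sum_ye^{-\II k\cdot(x-y)}P_{xy}(t,s)\,v_y.
\EEA
Let $\Pi v=\langle v_0\rangle$ be the projector on the constant fields. The operator $J_k$ is self-adjoint, commutes with $\Pi$ and equals $1-\omega(k)$ on constant fields. Therefore
\BEQ
J_k=J_0-\omega(k)\Pi+D,\qquad D=(J_k-J_0)(1-\Pi)=D^\dagger.
\EEQ

For a bounded operator $X$, let $P[X]=Q+Q\circ XQ+Q\circ XQ\circ XQ+\ldots$, where $Q$ acts by multiplication. This Volterra series converges in norm and obeys the resolvent identity
\BEQ
\fl P[X]-P[X']=P[X]\circ(X-X')P[X']=P[X']\circ(X-X')P[X].
\EEQ
By (\ref{path}), $P_k=P[J_k]$. We define $M=P[J_0-\omega\Pi]$, which maps real fields to real fields. All these operators are bounded uniformly in $k$, and
\BEA
M&=&P_0-\omega\,P_0\circ\Pi M=P_0-\omega\,M\circ\Pi P_0,\label{Meq}\\
P_k&=&M+M\circ DM+M\circ DP_k\circ DM.\label{duh}
\EEA
We shall see that $M$ produces (\ref{defR},\ref{defC}), while the terms containing $D$ are of order $\omega_2$.

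\subsection*{A.2. Quasi-local fields}

Let $F^{(w)}$ denote the value of $F$ after $\xi_w$ has been replaced by an independent copy. A real stationary field $v$ is {\em quasi-local} if, for every $p<\infty$,
\BEQ
\|v_x\|_p\leq c_p,\qquad\|v_x-v_x^{(w)}\|_p\leq c_pK(x-w).
\EEQ
We represent the data through standard Brownian motions $W_x$ started at time $-1$, by $\phi_x(0)=\sqrt{\Delta_0}\,W_x(0)$ and $\eta_x=\sqrt{2T}\,\dot{W}_x$ for $t>0$. Let $E_u$ be the conditional expectation given all the $W_x$ up to time $u\geq-1$. It is an orthogonal projector on our Hilbert space.

\medskip\noindent{\bf Lemma 1.} {\it Polynomials in $\phi_x(t)$ are quasi-local. The operators $J_0$, $P_0$, $P_0^\dagger$, $M$, $M^\dagger$ and $E_u$ preserve quasi-locality, with constants uniform in $k$ and in the times. For quasi-local $v$ and $v'$ one has $|\langle v_x;v'_y\rangle|\leq cK(x-y)$.}

\medskip\noindent{\bf Proof.} Put $\psi_x=|\phi_x-\phi_x^{(w)}|$. For $x\neq w$ the noises cancel, $\psi_x(0)=0$, and $\partial_t\psi_x\leq c\psi_x+\sum_yJ(x-y)\psi_y$. For $x=w$ we use the moment bound. Thus the bounded function $m_x=\|\psi_x\|_p$ satisfies
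\BEQ
m_x(t)\leq c_p\delta_{xw}+c\int_0^t\!\D u\,(J*m(u))_x.
\EEQ
Iteration gives $m_x\leq c_p\sum_N(ct)^NJ^{*N}(x-w)/N!\leq c_pK(x-w)$. H\"older's inequality extends this to polynomials, and in particular to $U_x$.

Next, $P-P^{(w)}=-P\circ(U-U^{(w)})P^{(w)}$. Together with (\ref{Pbound}) this gives
\BEQ\label{dP}
\|P_{xy}-P_{xy}^{(w)}\|_p\leq c_p\sum_{x'}K(x-x')K(x'-w)K(x'-y).
\EEQ
The sum of the right-hand side over $y$ is at most $c_pK(x-w)$, and its sum over $x$ is at most $c_pK(y-w)$. The claim for $P_0$ follows from H\"older's inequality and
\[
Pv-(Pv)^{(w)}=P(v-v^{(w)})+(P-P^{(w)})v^{(w)}.
\]
The same argument applies to $P_0^\dagger$ and $J_0$. By (\ref{Meq}), $Mv-P_0v$ is a time integral of $P_0$ applied to bounded constant fields, and similarly for the adjoint. The claim for $E_u$ holds because conditional expectations contract the norms $\|\cdot\|_p$.

Finally, enumerate the sites and decompose two random variables $F,G$ into martingale differences. The difference of $F$ at the site $w$ is a conditional expectation of $F-F^{(w)}$. Hence
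\BEQ
|\langle F;G\rangle|\leq\sum_w\|F-F^{(w)}\|_2\,\|G-G^{(w)}\|_2,
\EEQ
and the last claim follows from $K*K\leq cK$.\QED

\noindent{\bf Lemma 2.} {\it For quasi-local $v$ and $v'$,}
\BEQ
\|Dv\|^2\leq c\,\omega_2(k),\qquad|{\rm Re}\,(v'|Dv)|\leq c\,\omega_2(k).
\EEQ

\noindent{\bf Proof.} With $j(r)=J(r)(e^{-\II k\cdot r}-1)$ we have $(Dv)_0=\sum_rj(r)(v_{-r}-\langle v_0\rangle)$ and $\sum_r|j(r)|^2=2\omega_2(k)$. By lemma~1 and Young's inequality,
\BEQ
\|Dv\|^2\leq c\sum_{r,r'}|j(r)|\,|j(r')|\,K(r-r')\leq c\,\omega_2(k).
\EEQ
Since $v$ and $v'$ are real,
\BEQ
{\rm Re}\,(v'|Dv)=\sum_rJ(r)(\cos k\cdot r-1)\,\langle v'_0;v_{-r}\rangle.
\EEQ
The covariance is at most $cJ(r)$ in modulus for $r\neq0$, which gives the second bound.\QED

\subsection*{A.3. Proof of (\ref{thR}) and (\ref{thC})}

To an observable $\cA$ we associate the stationary field
\BEQ
\fa^k_x=\sum_we^{-\II k\cdot(x-w)}\,\partial\cA_w/\partial\phi_x.
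\EEQ
For a polynomial, $\fa^k_x=\nabla\cA(\phi_x)$. For the energy density, $\fa^k=(J_k+J_0-2)\phi=2(J_0-1)\phi+D\phi$, because $\Pi\phi=0$. In both cases $\fa^k=\fa+D\fa'$, where $\fa$ and $\fa'$ are quasi-local and independent of $k$. In the same way $\cB$ defines $\fb^k=\fb+D\fb'$. We evaluate $\fa^k$ at time $t$ and $\fb^k$ at time $s$.

The field $h$ adds the force $\sum_wh_w\,\partial\cB_w/\partial\phi_y$ at the site $y$. The chain rule and translation-invariance give
\BEQ\label{repR}
\wht{R}_{\cA\cB}(t,s;k)=\bigl(\fa^k\big|P_k(t,s)\,\fb^k\bigr).
\EEQ
For the correlator we use the Clark-Ocone formula \cite{Nualart}. It states that a square-integrable functional $F$ with a square-integrable noise derivative satisfies
\[
F-\langle F\rangle=\sum_x\int E_u\bigl[\delta F/\delta\dot{W}_x(u)\bigr]\cdot\D W_x(u).
\]
In our case $\delta F/\delta\dot{W}_x(u)=\sqrt{\nu(u)}\,\partial F/\partial\phi_x(u_+)$. Here $u_+=\max(u,0)$, and $\nu(u)$ equals $\Delta_0$ for $u<0$ and $2T$ for $u>0$. Square-integrability follows from (\ref{Pbound}). It\^o's isometry and a Fourier transformation yield
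\BEQ\label{repC}
\fl \wht{C}_{\cA\cB}(t,s;k)=\int_{-1}^{\min(t,s)}\!\D u\,\nu(u)\,
\bigl(\fa^k\big|P_k(t,u_+)\,E_u\,P_k(s,u_+)^\dagger\,\fb^k\bigr).
\EEQ

Both (\ref{repR}) and (\ref{repC}) are real, because the model is invariant under $x\mapsto-x$. We insert (\ref{duh}), its adjoint, $\fa^k=\fa+D\fa'$ and $\fb^k=\fb+D\fb'$, and take the real part. This produces finitely many terms, which we sort by the number of factors $D$.
\begin{itemize}
\item A term with exactly one factor $D$ contains no $P_k$. By lemma~1 it has the form $(v'|Dv)$ with quasi-local $v,v'$, possibly integrated over bounded time intervals. Its real part is ${\rm O}(\omega_2)$ by lemma~2.
\item In a term with two or more factors $D$, every $P_k$ or $P_k^\dagger$ stands between two of them. Singling out the leftmost and the rightmost $D$, we obtain $(Dv'|XDv)$ with quasi-local $v,v'$ and a bounded operator $X$. This is ${\rm O}(\omega_2)$ by the Cauchy-Schwarz inequality and lemma~2.
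\item The term without $D$ is obtained by replacing $P_k,\fa^k,\fb^k$ with $M,\fa,\fb$.
\end{itemize}

It remains to evaluate the last term. The observable $\phi^i$ corresponds to the constant unit field $e_i$, and $\Pi=\sum_i|e_i)(e_i|$. By (\ref{repR}), the matrix elements of $P_0$ are the global responses. Iterating (\ref{Meq}) therefore gives $(\fa|M\fb)=\cR_{\cA\cB}$, which proves (\ref{thR}). Equation (\ref{Meq}) also gives
\BEQ
\fl M(t,u)^\dagger\fa=P_0(t,u)^\dagger\fa-\omega\sum_i\int_u^t\!\D u'\,\cR_{\cA\phi^i}(t,u')\,P_0(u',u)^\dagger e_i.
\EEQ
We insert this, and the same formula for $\fb$, into the term of (\ref{repC}) without $D$. By (\ref{repC}) at $k=0$, the integral over $u$ turns each of the four resulting terms into a global correlator. Their sum is (\ref{defC}), which proves (\ref{thC}).\QED

\subsection*{A.4. Proof of (\ref{thT})}

The odd part of $\cA$ does not respond to the temperature, so let $\cA$ be even. A change $\delta T$ at the site $0$ adds $\delta T\sum_i\partial^2/(\partial\phi_0^i)^2$ to the generator of the dynamics. Hence $R^{(T)}_\cA=\sum_i\langle\partial^2\cA_r(t)/\partial\phi^i_0(s)^2\rangle$, which consists of two terms.

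In the first term, the Hessian of $\cA_r$ is contracted with two factors $P(t,s)$. By (\ref{Pbound}), and $J*K\leq cK$ in the case of $\cal E$, it is bounded by $cK(r)^2$. It is even in $r$, so its Fourier transform differs from its value at $k=0$ by ${\rm O}(\omega_2)$.

The second term comes from the second variation of (\ref{langevin}). This solves the linearised equation with the source
\BEQ
Y_{xy}(u)=-\sum_i\nabla^3V(\phi_x(u))\bigl[P_{xy}(u,s)e_i,\,P_{xy}(u,s)e_i\bigr],
\EEQ
for which $\|Y_{xy}\|_p\leq c_pK(x-y)^2$. The Fourier transform of this term is real and equals $\int_s^t\D u\,(\fa^k|P_k(t,u)Y^k)$, where $Y^k_x=\sum_ye^{-\II k\cdot(x-y)}Y_{xy}$.

Write $Y^k=Y^0+Y'+\II Y''$ with real fields $Y',Y''$. The field $Y^0$ is quasi-local by (\ref{dP}). Furthermore $\|Y'\|\leq c\,\omega_2$, and $\|Y''\|\leq c\sum_rK(r)^2|\sin k\cdot r|\leq c\,\omega_2^{1/2}$. By (\ref{duh}) and lemma~2, $P_k^\dagger\fa^k$ differs from the real field $M^\dagger\fa$ by ${\rm O}(\omega_2^{1/2})$ in norm. Hence both $Y'$ and $Y''$ contribute ${\rm O}(\omega_2)$ to the real part.

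The argument of A.3 shows that $Y^0$ contributes $(\fa|MY^0)+{\rm O}(\omega_2)$. Since $(\fa|P_0e_i)=\chi_{\cA\phi^i}=0$, equation (\ref{Meq}) gives $(\fa|MY^0)=(\fa|P_0Y^0)$. This is the value at $k=0$.\QED

\subsection*{A.5. Proof of theorem 2}

We use the principle of a single big jump, familiar from sums of heavy-tailed variables. Insert (\ref{path}) into $R_{\cA\cB}(t,s;r)=\langle\fa_r\cdot P_{r0}\,\fb_0\rangle$. This gives a sum over paths with steps $r_1+\ldots+r_N=r$. Each path has the weight $\prod_jJ(r_j)$, times an average which is bounded by a constant. After division by $J(r)$, the $N$-th term is at most $c^{N+1}/N!$. By dominated convergence, we may take the limit at fixed $N$ and fixed jump times.

The longest step, say $r_j$, has length at least $|r|/N$, so that $J(r_j)\leq c_NJ(r)$. The weights of the other steps are summable. We may therefore also keep these steps fixed as $|r|\to\infty$, and then $J(r_j)/J(r)\to1$.

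The quantity to be averaged is now a product of two square-integrable functions of $\xi$, which belong to the parts of the path before and after the time $u_j$. One of them is translated to infinity. Translations of independent variables are mixing, so the average factorises in the limit. Summing over the two parts separately gives $\chi_{\cA\phi}(t,u_j)\chi_{\phi\cB}(u_j,s)$, and the integral over $u_j$ gives (\ref{tailR}).

For the correlator we use (\ref{repC}) in direct space,
\BEQ
\fl C_{\cA\cB}(t,s;r)=\int_{-1}^s\!\D u\,\nu(u)\sum_y
\left\langle\bigl[P_{ry}(t,u_+)^{\sf T}\fa_r\bigr]\cdot\bigl[P_{0y}(s,u_+)^{\sf T}\fb_0\bigr]'\right\rangle.
\EEQ
Here $\sf T$ is the matrix transpose, and the prime means that the noise after the time $u$ is replaced by an independent copy. The enlarged data are still independent from site to site. The path from $0$ to $r$ now has two legs which meet at $y$, and the preceding argument applies to it.

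If the long step lies on the leg ending at $r$, at a time $u'$, the part beyond it gives $\chi_{\cA\phi}(t,u')$. The rest gives $S_{\phi\cB}(u',s)$ after integration over $u<\min(u',s)$. This is the first term of (\ref{tailC}). A long step on the other leg gives the second term.\QED

\subsection*{A.6. The response at two loops}

This subsection uses standard renormalised perturbation theory \cite{JSS89,Chen00}. We take the critical continuum model with $\omega=|k|^\sigma$, $1/2\leq\sigma<2$, $T=1$ and the interaction $\lambda|\phi|^4/4!$. At the fixed point $\Delta_0=0$, and $\lambda$ is non-zero and of order $\eps$. With $\tau=t-s$, the free propagators are
\BEQ
\wht{R}_0(\tau;k)=e^{-|k|^\sigma\tau},\qquad C_0(t,s;r)=\int_{t-s}^{t+s}\!\D\tau'\,R_0(\tau';r).
\EEQ
Through order $\lambda^2$, the only part of the self-energy which depends on $k$ is
\BEQ
\Sigma(t,s;r)=\frac{n+2}{6}\,\lambda^2\,C_0(t,s;r)^2\,R_0(\tau;r)\geq0.
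\EEQ
In this term we may set $d=2\sigma$. Subtracting Dyson's equation at $k=0$ gives $\wht{R}^{-1}=\chi^{-1}+|k|^\sigma+\wht{\Sigma}(0)-\wht{\Sigma}(k)$, and thus
\BEQ\label{dyson}
\wht{R}=\cR-\wht{R}_0\circ\bigl[\wht{\Sigma}(0)-\wht{\Sigma}(k)\bigr]\circ\wht{R}_0+{\rm O}(\lambda^3).
\EEQ
The bracket lies between $0$ and $\frac12k^2\Sigma_2$, where $\Sigma_2=\int\D^dr\,r^2\,\Sigma$.

Put $\rho=|r|^\sigma$. The tail estimate for stable densities \cite{BG60} reads $R_0\leq c\,\tau(\tau+\rho)^{-3}$ when $d=2\sigma$. It implies $C_0\leq c\min\{(\tau+\rho)^{-1},t^2\rho^{-3}\}$. Let $\alpha=\min(2/\sigma,2)$, so that $1<\alpha\leq2$. Splitting the integral at $\rho=t$, we find
\BEQ
\fl \Sigma_2(t,s)\leq c\lambda^2\tau\left[t^{2/\sigma-\alpha}\int_0^t\frac{\rho^{1+\alpha}\,\D\rho}{(\tau+\rho)^5}
+t^4\int_t^\infty\!\rho^{2/\sigma-8}\,\D\rho\right]\leq c\lambda^2\,t^{2/\sigma-\alpha}\,\tau^{\alpha-2}.
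\EEQ
Here $c$ does not depend on the times. The singularity at $\tau=0$ is integrable, so no cut-off is needed. Since $0\leq\wht{R}_0\leq1$, the two time integrals in (\ref{dyson}) give the bound in (\ref{twoloop}).

For completeness we recall why $z\neq\sigma$ \cite{Chen00}. For $\tau\ll s$ one has $\wht{\Sigma}(0)=\zeta\tau^{-2}$, with
\BEQ
\zeta=\frac{n+2}{6}\,\lambda^2\int\!\D^dr\,R_0(1;r)\left[\int_1^\infty\!\D\tau'\,R_0(\tau';r)\right]^2>0.
\EEQ
In terms of the Laplace variable $p$, the inverse global response is then proportional to $p\,(1-\zeta\ln p)\simeq p^{1-\zeta}$. It must scale as $|k|^\sigma$, whence $z=\sigma(1+\zeta)+{\rm O}(\eps^3)$.

\end{document}
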